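\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\tm}{T_{\mathrm{max}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsig}{\,\mathrm{d}\sigma}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{Short proofs of $L^p$ bounds for 2D Navier--Stokes flows forced in $L^1$
and of global existence in a chemotaxis--fluid system with local sensing}
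\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fuest and Winkler have shown that for every $\al>0$ the system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\na n&=&\Del(nc^{-\al}),\\[1mm]
c_t+u\cdot\na c&=&\Del c-nc,\\[1mm]
u_t+(u\cdot\na)u&=&\Del u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}\right.
\]
has global classical solutions in smoothly bounded planar domains. Their argument rests on an
$L^p$ estimate for Navier--Stokes flows with a force bounded in $L^1$, which involves a small
power of the space-time $L^2$ norm of the force.

\smallskip\noindent
We give simpler proofs of both results. The fluid estimate, without that power, follows from one
energy inequality and one scalar integral inequality. The decisive lower bound for $c$ follows
from a single differential inequality for the sum of a convex function of $c$ and the potential
of $n$. No entropy functionals, logarithmic interpolation or Orlicz spaces are needed.
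\end{abstract}

\section{Introduction}

\textbf{Planar Navier--Stokes flows with forces bounded in $L^1$.}\quad
In a smoothly bounded domain $\Om\subset\R^2$, we first study
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
v_t+(v\cdot\na)v=\Del v+\na Q+f,\quad \na\cdot v=0\qquad&\text{in }\Om\times(0,T),\\[1mm]
v=0&\text{on }\pO\times(0,T).
\end{array}\right.
\end{equation}
If $f$ is the buoyancy force exerted by a population of constant mass, then
\begin{equation}\label{fL1}
\sup_{t\in(0,T)}\|f(\cdot,t)\|_{L^1(\Om)}<\infty.
\end{equation}
This does not control the term $\io f\cdot v$ in the energy identity for $v$.
Fuest and Winkler \cite[Theorem~1.1]{FW} deduced from \eqref{fL1} that for all $p\in[1,\infty)$
and $\theta>0$ there is $K=K(p,\theta,f,v)>0$ with
\begin{equation}\label{FWest}
\|v(\cdot,t)\|_{L^p(\Om)}\le\bigg\{\int_0^t\io|f|^2+K\bigg\}^\theta
\qquad\text{for all }t\in(0,T),
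\end{equation}
and left open whether the left-hand side is in fact bounded. Their proof combines the
Trudinger--Moser inequality, testing with fractional powers of the Stokes operator, and an
$L\log L$ interpolation. It is simpler to prove boundedness itself.

\begin{theo}\label{T1}
Let $\Om\subset\R^2$ be a smoothly bounded domain, $T\in(0,\infty)$ and $\beta\in(\frac12,1)$, and
let $A$ be the Stokes operator in $L^2_\sigma(\Om)$. Suppose that
$f\in C^0(\bom\times[0,T);\R^2)$ satisfies \eqref{fL1}, and that
$v\in C^0([0,T);D(A^\beta))\cap C^{2,1}(\bom\times(0,T);\R^2)$ and $Q\in C^{1,0}(\Om\times(0,T))$
form a classical solution of \eqref{NS}. Then
\[
S_p:=\sup_{t\in(0,T)}\|v(\cdot,t)\|_{L^p(\Om)}<\infty\qquad\text{for all }p\in[1,\infty).
\]
In particular, \eqref{FWest} holds for every $\theta>0$ with $K:=(1+S_p)^{1/\theta}$.
\end{theo}

As in \cite{FW}, we subtract from $v$ the Stokes flow driven by $f$. We then apply the energy
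identity to the remainder instead of $v$, and obtain $v\in L^4(\Om\times(0,T))$. This step is
known from Casas and Kunisch \cite[Section~2]{CK}, and has been used in chemotaxis by Ahn, Kang
and Lee \cite[Section~3]{AKL}, who also work with the case $p=4$ of \eqref{duh} below.
Casas and Kunisch further exploit the smallness of this $L^4$ norm on short time intervals to
reach $L^r((0,T);L^4(\Om))$ for all finite $r$. Theorem~\ref{T1} could be deduced from their
result through \eqref{duh}, so we claim no priority for the bound itself. Their argument, however,
needs maximal regularity in Sobolev spaces of negative order and embeddings of Besov trace
spaces. In Lemma~\ref{L3} we exploit the same smallness by cutting one integral in two, in the
manner of Hedberg \cite{Hed}.

\bigskip\noindent
\textbf{Application: Local sensing with a singular motility.}\quad
Our second subject is the problem
\begin{equation}\label{CF}
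\left\{\begin{array}{ll}
n_t+u\cdot\na n=\Del(nc^{-\al})&\text{in }\Om\times(0,\infty),\\[1mm]
c_t+u\cdot\na c=\Del c-nc&\text{in }\Om\times(0,\infty),\\[1mm]
u_t+(u\cdot\na)u=\Del u+\na P+n\na\Phi,\quad\na\cdot u=0\qquad&\text{in }\Om\times(0,\infty),\\[1mm]
\partial_\nu n=\partial_\nu c=0,\quad u=0&\text{on }\pO\times(0,\infty),\\[1mm]
(n,c,u)(\cdot,0)=(n_0,c_0,u_0)&\text{in }\Om.
\end{array}\right.
\end{equation}
It describes swimming bacteria of density $n$ whose motility $c^{-\al}$ grows as the oxygen
concentration $c$ is depleted; the coupling to the fluid is that of \cite{Tuv}. Without fluid,
global weak solutions were found by Tao and Winkler \cite{TW}, and global classical solutions in
the plane by Winkler \cite{Wlog}. The result for the full system is \cite[Theorem~1.2]{FW}, which
we prove with unchanged hypotheses and conclusion.

\begin{theo}\label{T2}
Let $\Om\subset\R^2$ be a smoothly bounded domain, $\al>0$, $\Phi\in W^{2,\infty}(\Om)$ and
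$\iota\in(\frac12,1)$. Let $n_0,c_0\in W^{1,\infty}(\Om)$ satisfy $n_0\ge0$ and $c_0>0$ in $\bom$,
and let $u_0\in D(A^\iota)$. Then \eqref{CF} has a classical solution with $n\ge0$ and $c>0$ in
$\bom\times[0,\infty)$ and
\begin{equation}\label{reg}
\left\{\begin{array}{l}
n\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
c\in\bigcap_{q\in(2,\infty)}C^0([0,\infty);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
u\in C^0([0,\infty);D(A^\iota))\cap C^{2,1}(\bom\times(0,\infty);\R^2),\\[1mm]
P\in C^{1,0}(\Om\times(0,\infty)).
\end{array}\right.
\end{equation}
\end{theo}

The main difficulty is to keep $c$ away from zero. In \cite[Lemmas~3.2--3.7]{FW}, which draw on
several lemmas of \cite{Wlog}, a duality estimate for $\iint n^2$ is followed by a weighted
gradient estimate for $c$. Two entropy-type functionals and a logarithmically refined
Gagliardo--Nirenberg inequality then bound $\iint n^2\ln^\gamma(n+\e)$ for some $\gamma>1$, and a
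theorem on heat equations with sources in Orlicz spaces \cite{WOrl} concludes the argument.

We keep only the duality step and replace the rest by a cancellation. Let $\psi$ be the Neumann
potential of $n$. Up to harmless terms, $(\partial_t-\Del)\psi$ equals $n-nc^{-\al}$, whereas for
\begin{equation}\label{F}
F(\xi):=\frac{\xi^{-\al}}{2\al}+2^{1/\al}\xi,\qquad\xi>0,
\end{equation}
the function $(\partial_t-\Del)F(c)$ is at most $nc^{-\al}-n$. Hence the critical terms drop out
of the inequality for $F(c)+\psi$, and a bound for $c^{-\al}$ results (Lemma~\ref{L6}).

This belongs to the comparison methods developed for fluid-free systems with signal production.
The pointwise use of the equation for the potential is due to Fujie and Jiang \cite{FJ}. The
closest precedent is the work of Jiang and Lauren\c{c}ot \cite[Sections~3 and~4]{JL}, who treat
unbounded motilities by combining that equation with a convex primitive of the motility. What we
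add is the choice \eqref{F}, which fits signal consumption and whose convexity absorbs the
transport of $c$, together with the control of the transport of $n$ by duality.

Throughout, $\|\cdot\|_p$ is the norm in $L^p(\Om)$, and $C$ denotes positive constants which may
change from line to line and depend on the data and the finite time horizon, but not on $t$.

\section{Bounds for the velocity in \eqref{NS}. Proof of Theorem~\ref{T1}}

In this section the hypotheses of Theorem~\ref{T1} are in force. We use the following classical
facts (\cite{Giga}, \cite{Sohr}). For $q\in(1,\infty)$ the Helmholtz projection $\proj$ is bounded
in $L^q$, and the Stokes operator generates a bounded analytic semigroup on $L^q_\sigma(\Om)$, with
\begin{equation}\label{an}
\|\e^{-tA}\proj\vp\|_q+t\|\e^{-tA}\proj\vp\|_{W^{2,q}(\Om)}\le C\|\vp\|_q
\qquad\text{for all }t>0\text{ and }\vp\in L^q(\Om;\R^2).
\end{equation}
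Moreover, for each $\beta>\frac12$ there is $q>2$ such that
$D(A^\beta)\hookrightarrow W^{1,q}\hookrightarrow L^\infty$.

One linear estimate serves for both the force and the convective term.

\begin{lem}\label{L1}
Let $p\in(2,\infty)$. Then there is $C>0$ such that
\[
\|\e^{-tA}\proj(g+\na\cdot G)\|_p\le Ct^{-1+\frac1p}\big(\|g\|_1+\|G\|_2\big)
\]
for all $t>0$, $g\in C^0(\bom;\R^2)$ and $G\in C^1(\bom;\R^{2\times2})$.
\end{lem}
\begin{proof}
Let $q:=\frac p{p-1}\in(1,2)$, $\vp\in C_0^\infty(\Om;\R^2)$ and $\zeta:=\e^{-tA}\proj\vp$. The
Gagliardo--Nirenberg inequality and \eqref{an} give
\[
\|\zeta\|_\infty+\|\na\zeta\|_2\le C\|\zeta\|_{W^{2,q}(\Om)}^{1/q}\|\zeta\|_q^{1-1/q}
\le Ct^{-1/q}\|\vp\|_q.
\]
As $\zeta=0$ on $\pO$, we have
$\io\vp\cdot\e^{-tA}\proj(g+\na\cdot G)=\io g\cdot\zeta-\io G:\na\zeta$, and the claim follows by
duality.
\end{proof}

By Duhamel's formula, $v=v_1+v_2$ with
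\[
v_1(t):=\e^{-tA}v(0)+\int_0^t\e^{-(t-s)A}\proj f(s)\ds,\qquad
v_2(t):=-\int_0^t\e^{-(t-s)A}\proj\,\na\cdot(v\otimes v)(s)\ds.
\]
Thus, for each $p\in(2,\infty)$, \eqref{fL1}, \eqref{an} and Lemma~\ref{L1} provide $K_p>0$ such that
\begin{equation}\label{duh}
\|v_1(t)\|_p\le K_p\qquad\text{and}\qquad
\|v(t)\|_p\le K_p+K_p\int_0^t(t-s)^{-1+\frac1p}\|v(s)\|_4^2\ds
\end{equation}
for all $t\in(0,T)$. It remains to bound $\|v(t)\|_4$, and we begin with the space-time estimate
known from \cite{CK} and \cite{AKL}.

\begin{lem}\label{L2}
We have $\int_0^T\|v(t)\|_4^4\,\mathrm{d}t<\infty$.
\end{lem}
\begin{proof}
Since $(v\cdot\na)v\in C^0([0,T);L^2)$, we may test $\partial_tv_2+Av_2=-\proj[(v\cdot\na)v]$ by
$v_2$. We use $\io v_2\cdot(v\cdot\na)v_2=0$ and Ladyzhenskaya's inequality
$\|v_2\|_4^2\le C\|v_2\|_2\|\na v_2\|_2$ to find that a.e.\ in $(0,T)$,
\begin{align*}
\frac12\ddt\|v_2\|_2^2+\|\na v_2\|_2^2=\io v_1\cdot(v\cdot\na)v_2
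&\le K_4\big(K_4+\|v_2\|_4\big)\|\na v_2\|_2\\
&\le\frac12\|\na v_2\|_2^2+C\big(1+\|v_2\|_2^2\big).
\end{align*}
By Gronwall's lemma, $v_2\in L^\infty((0,T);L^2)\cap L^2((0,T);W_0^{1,2})$. Ladyzhenskaya's
inequality then gives $v_2\in L^4((0,T);L^4)$, while $\|v_1(t)\|_4\le K_4$.
\end{proof}

Together with \eqref{duh}, this integrability already implies boundedness.

\begin{lem}\label{L3}
The function $y(t):=\|v(t)\|_4$ is bounded on $[0,T)$.
\end{lem}
\begin{proof}
Let $\eps:=\frac1{12K_4}$, and use Lemma~\ref{L2} to fix $t_0\in(0,T)$ with
$\int_{t_0}^Ty^4\le\eps^4$. Given $t_1\in(t_0,T)$, set $Y:=1+\max_{[t_0,t_1]}y$ and
$\delta:=(\eps/Y)^4$; note that $y$ is continuous on $[0,T)$. For $t\in[t_0,t_1]$ we use $y\le Y$
where $t-s<\delta$, and the Cauchy--Schwarz inequality elsewhere:
\[
\int_{t_0}^t(t-s)^{-\frac34}y^2(s)\ds
\le Y^2\int_0^\delta\sigma^{-\frac34}\dsig
+\eps^2\bigg\{\int_\delta^\infty\sigma^{-\frac32}\dsig\bigg\}^{\frac12}
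=(4+\sqrt2)\,\eps Y\le\frac{Y}{2K_4}.
\]
Hence \eqref{duh} with $p=4$ yields
\[
Y\le1+K_4+4K_4T^{\frac14}\max_{[0,t_0]}y^2+\frac Y2,
\]
which bounds $Y$ independently of $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $p>2$, insert Lemma~\ref{L3} into \eqref{duh}. Smaller $p$ are covered by H\"older's inequality.
\end{proof}

\section{Global solvability of \eqref{CF}. Proof of Theorem~\ref{T2}}

We now assume the hypotheses of Theorem~\ref{T2}. We write $\overline\vp:=\frac1{|\Om|}\io\vp$,
$m:=\overline{n_0}$ and $c^*:=\|c_0\|_\infty$, and recall three standard linear facts, in which
$T<\infty$.

\begin{itemize}
\item[(G)] If $\kappa\in(0,1)$, and if $y\ge0$ is locally bounded on $[0,T)$ and satisfies
$y(t)\le C+C\int_0^t(t-s)^{-\kappa}y(s)\ds$, then $y$ is bounded. (Multiply by $\e^{-\lambda t}$
with large $\lambda$ and take suprema over compact intervals $[0,t_1]$.)

\item[(H)] The Neumann heat semigroup preserves order, and for $t\in(0,T)$ and $q\in[1,\infty]$,
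\[
\|\e^{t\Del}\vp\|_\infty+t^{\frac12}\|\na\e^{t\Del}\vp\|_\infty\le Ct^{-\frac1q}\|\vp\|_q,
\qquad\|\na\e^{t\Del}\vp\|_\infty\le C\|\vp\|_{W^{1,\infty}(\Om)}.
\]
There is $\lambda>0$ such that $\|\e^{t\Del}\vp\|_\infty\le C\e^{-\lambda t}\|\vp\|_1$ whenever
$t\ge1$ and $\overline\vp=0$ (see \cite{W10}, \cite{Cao}).

\item[(N)] Let $\gamma\in(0,1)$ and $L\ge T$. Let $a$ and $b$ be measurable with
$\frac1L\le a\le L$ and $|b|\le L$, and let $w_0\ge0$ satisfy $\|w_0\|_{C^\gamma(\bom)}\le L$.
Then the no-flux problem for $w_t=\na\cdot(a\na w+bw)$ with $w(0)=w_0$ has a unique weak solution.
It is nonnegative and bounded in $C^{\vartheta,\vartheta/2}(\bom\times[0,T])$, where
$\vartheta\in(0,1)$ and the bound depend only on $\Om$, $\gamma$ and $L$
(\cite[Chapter~III]{LSU}, \cite[Chapter~VI]{Lie}).
\end{itemize}

The local theory follows the usual pattern (compare \cite[Lemma~2.1]{W12} and
\cite[Lemma~3.1]{FW}). We include the argument in order to obtain a convenient extensibility
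criterion.

\begin{lem}\label{L4}
There are $\tm\in(0,\infty]$ and a classical solution of \eqref{CF} in $\Om\times(0,\tm)$ which has
the regularity \eqref{reg}, with the time intervals ending at $\tm$, and satisfies
\begin{equation}\label{basic}
n\ge0,\qquad\overline{n(t)}=m\qquad\text{and}\qquad0<c\le c^*\qquad\text{in }\bom\times[0,\tm).
\end{equation}
If $\tm<\infty$, then
\begin{equation}\label{up}
\sup_{t\in(0,\tm)}\|u(t)\|_p<\infty\qquad\text{for all }p\in[1,\infty),
\end{equation}
but
\begin{equation}\label{ext}
\sup_{t\in(0,\tm)}\Big\{\|n(t)\|_4+\|c^{-\al}(t)\|_\infty\Big\}=\infty.
\end{equation}
\end{lem}
\begin{proof}
Fix $q>2$ with $D(A^\iota)\hookrightarrow W^{1,q}$.

\emph{Existence.} Here $n_0$ need only be H\"older continuous. Let $\gamma\in(0,1)$, and let $R$
bound $\|n_0\|_{C^\gamma(\bom)}$, $\|c_0\|_{W^{1,\infty}(\Om)}$, $\|1/c_0\|_\infty$ and
$\|A^\iota u_0\|_2$. For $\tau\in(0,1]$ put
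\[
S:=\{\tilde n\in C^0(\bom\times[0,\tau])\mid0\le\tilde n\le R+1\}.
\]
Given $\tilde n\in S$, we solve the third and then the second equation of \eqref{CF} in mild form,
with $\tilde n$ in place of $n$. In view of (H) and the bounds
$\|A^\iota\e^{-tA}\vp\|_2\le t^{-\iota}\|\vp\|_2$ and
$\|(\vp\cdot\na)\zeta\|_2\le C\|A^\iota\vp\|_2\|A^\iota\zeta\|_2$, the contraction principle
applies if $\tau=\tau(R)$ is small. It yields $u\in C^0([0,\tau];D(A^\iota))$ and
$c\in L^\infty((0,\tau);W^{1,\infty})$, bounded in terms of $R$ and depending continuously on
$\tilde n$. By Duhamel's formula $c$ is continuous with values in $W^{1,r}$ for all finite $r>2$, and
$R^{-1}\e^{-(R+1)}\le c\le c^*$ by comparison.

Let $n$ be the solution from (N) for $a=c^{-\al}$, $b=\na c^{-\al}-u$ and $w_0=n_0$. Its H\"older
bound shows that, for small $\tau=\tau(R,\gamma)$, the map $\tilde n\mapsto n$ sends $S$ into a
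compact subset of $S$. This map is continuous by the uniqueness in (N), so it has a fixed point by
Schauder's theorem.

For this fixed point, $n\na\Phi-(u\cdot\na)u$ is bounded in $L^q$, so that $u$ and $\na u$ are
H\"older continuous for $t>0$ by analyticity of the Stokes semigroup in $L^q_\sigma(\Om)$. Since
$n$ is H\"older continuous too, linear Schauder theory (\cite{Sol}, \cite[Chapter~IV]{LSU}) applies
in turn to $u$, $c$ and $n$, and shows that with a suitable $P$ the solution is classical for
$t>0$. By Zorn's lemma we extend it to a non-continuable solution on some interval $[0,\tm)$.
Integration of the first equation and the maximum principle give \eqref{basic}.

\emph{Extensibility.} Let $\tm<\infty$. By \eqref{basic}, Theorem~\ref{T1} applies with
$f=n\na\Phi$ and gives \eqref{up}. Suppose that \eqref{ext} fails. By \eqref{up},
\[
\|(u\cdot\na)u\|_2\le\|u\|_{\frac{2q}{q-2}}\|\na u\|_q\le C\|A^\iota u\|_2
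\qquad\text{and}\qquad\|u\cdot\na c\|_4\le C\|\na c\|_\infty,
\]
so Duhamel's formula shows that
\begin{align*}
\|A^\iota u(t)\|_2&\le C+C\int_0^t(t-s)^{-\iota}\big(1+\|A^\iota u(s)\|_2\big)\ds,\\
\|\na c(t)\|_\infty&\le C+C\int_0^t(t-s)^{-\frac34}\big(1+\|\na c(s)\|_\infty\big)\ds.
\end{align*}
Both quantities are bounded by (G). Hence $n$ is H\"older continuous in $\bom\times[0,\tm]$ by (N),
and the Duhamel formulae for $u$ and $c$ extend to $t=\tm$. The values at $\tm$ are admissible data
for the above construction. Restarting it there continues the solution, which is classical across
$\tm$ by the same regularity argument. This is a contradiction.
\end{proof}

In the next three lemmas we suppose that $\tm<\infty$, and we write
\[
M(t):=\|c^{-\al}(t)\|_\infty\qquad\text{and}\qquad z:=nc^{-\al},
\qquad\text{so that}\qquad\overline z\le mM.
\]
Let $B$ be the operator $-\Del$ with Neumann boundary conditions on functions of mean zero, and set
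\[
\psi:=B^{-1}(n-m)\qquad\text{and}\qquad\rho:=-B^{-1}\na\cdot(nu).
\]
By elliptic regularity, $\psi\in C^0([0,\tm);C^1(\bom))\cap C^{2,1}(\bom\times(0,\tm))$. Since
$\partial_\nu z=0$ on $\pO$, applying $B^{-1}$ to the first equation of \eqref{CF} gives
\begin{equation}\label{psi}
\psi_t=-z+\overline z+\rho,\qquad\text{while}\qquad-\Del\psi=n-m.
\end{equation}
We need three estimates related to these functions. The last is a short form of the duality
argument of \cite{TW} and \cite{FW}; at this stage we can allow it to depend on $M$.

\begin{lem}\label{L5}
If $\tm<\infty$, then there is $C>0$ such that for all $t\in(0,\tm)$,
\[
\psi(\cdot,t)\ge-C,\qquad\|\rho(t)\|_4\le C\|n(t)\|_2\qquad\text{and}\qquad
\int_0^t\|n(s)\|_2^2\ds\le C+C\int_0^tM(s)\ds.
\]
\end{lem}
\begin{proof}
By \eqref{basic} and (H),
\[
\psi=\int_0^\infty\e^{\sigma\Del}(n-m)\dsig
\ge-m-C\|n-m\|_1\int_1^\infty\e^{-\lambda\sigma}\dsig\ge-C.
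\]
For smooth $\vp$, elliptic regularity in $L^{4/3}$, the embedding
$W^{2,4/3}\hookrightarrow W^{1,4}$ and \eqref{up} yield
\[
\io\rho\vp=\io nu\cdot\na B^{-1}(\vp-\overline\vp)
\le C\|n\|_2\|u\|_4\|\vp\|_{4/3}\le C\|n\|_2\|\vp\|_{4/3},
\]
which is the second claim. Finally, $\frac12\ddt\|\na\psi\|_2^2=\io n\psi_t$ and
$\|n\|_{4/3}^2\le\|n\|_1\|n\|_2$, so \eqref{psi} gives
\[
\frac12\ddt\|\na\psi\|_2^2+\io n^2c^{-\al}=m|\Om|\overline z+\io n\rho\le CM+C\|n\|_2^{3/2}.
\]
As $c^{-\al}\ge(c^*)^{-\al}$, Young's inequality and an integration give the third claim.
\end{proof}

We come to the main step.

\begin{lem}\label{L6}
If $\tm<\infty$, then $M$ is bounded on $[0,\tm)$.
\end{lem}
\begin{proof}
The function $F$ from \eqref{F} satisfies
\[
-\xi F'(\xi)=\tfrac12\xi^{-\al}-2^{1/\al}\xi\le\xi^{-\al}-1\qquad\text{for all }\xi>0,
\]
because one of the numbers $\frac12\xi^{-\al}$ and $2^{1/\al}\xi$ is at least $1$. Furthermore,
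$F''(\xi)=\frac{\al+1}2\xi^{-\al-2}$, and $|F'(\xi)|\le C\xi^{-\al-1}$ for $\xi\in(0,c^*]$. The second
equation of \eqref{CF} and Young's inequality therefore give
\begin{align*}
(\partial_t-\Del)F(c)&=-ncF'(c)-F'(c)\,u\cdot\na c-F''(c)|\na c|^2\\
&\le z-n+\frac{F'(c)^2}{4F''(c)}|u|^2\le z-n+CM|u|^2.
\end{align*}
On the other hand, by \eqref{psi},
\[
(\partial_t-\Del)\psi=n-z+\overline z-m+\rho\le n-z+mM+\rho.
\]
Adding these inequalities, we see that $W:=F(c)+\psi$ satisfies
\[
W_t-\Del W\le CM\big(1+|u|^2\big)+\rho\quad\text{in }\Om\times(0,\tm),
\qquad\partial_\nu W=0\quad\text{on }\pO\times(0,\tm).
\]
Here $1+|u|^2$ is bounded in $L^2(\Om)$ by \eqref{up}. We apply Duhamel's formula, (H) with $q=2$
and $q=4$, and the first two estimates of Lemma~\ref{L5}, and obtain
\[
\frac{M(t)}{2\al}\le C+\max_{\bom}W(\cdot,t)
\le C+C\int_0^t(t-s)^{-\frac12}M(s)\ds+C\int_0^t(t-s)^{-\frac14}\|n(s)\|_2\ds.
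\]
By Young's inequality and the third estimate of Lemma~\ref{L5}, the last integral is at most
\[
\int_0^t(t-s)^{-\frac12}\ds+\int_0^t\|n(s)\|_2^2\ds
\le C+C\tm^{1/2}\int_0^t(t-s)^{-\frac12}M(s)\ds.
\]
Since $M$ is continuous on $[0,\tm)$, (G) completes the proof.
\end{proof}

The first equation of \eqref{CF} is now uniformly parabolic, and two standard tests suffice.

\begin{lem}\label{L7}
If $\tm<\infty$, then $\sup_{t\in(0,\tm)}\|n(t)\|_4<\infty$.
\end{lem}
\begin{proof}
By Lemmas~\ref{L5} and~\ref{L6}, $\int_0^{\tm}\|n\|_2^2<\infty$. The Gagliardo--Nirenberg
inequality, elliptic regularity and \eqref{basic} give
\[
\|\na c\|_4^2\le C\|c-\overline c\|_\infty\|c-\overline c\|_{W^{2,2}(\Om)}\le C\|\Del c\|_2.
\]
Testing the second equation of \eqref{CF} by $-\Del c$ and using \eqref{up}, we thus obtain
\[
\frac12\ddt\|\na c\|_2^2+\|\Del c\|_2^2
\le\big(c^*\|n\|_2+\|u\|_4\|\na c\|_4\big)\|\Del c\|_2
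\le\frac12\|\Del c\|_2^2+C\big(1+\|n\|_2^2\big).
\]
Consequently $\int_0^{\tm}\|\na c\|_4^4\le C\int_0^{\tm}\|\Del c\|_2^2<\infty$.

Next we test the first equation by $4n^3$. The transport term vanishes, and Young's inequality,
Lemma~\ref{L6} and the Gagliardo--Nirenberg inequality give
\begin{align*}
\ddt\io n^4+\frac32\io c^{-\al}|\na n^2|^2
&\le6\al^2\io c^{-\al-2}n^4|\na c|^2\le C\|\na c\|_4^2\|n^2\|_4^2\\
&\le C\|\na c\|_4^2\|n^2\|_2\big(\|\na n^2\|_2+\|n^2\|_2\big).
\end{align*}
As $c^{-\al}\ge(c^*)^{-\al}$, it follows that $\ddt\io n^4\le C(1+\|\na c\|_4^4)\io n^4$, and
Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\tm$ were finite, Lemmas~\ref{L6} and~\ref{L7} would contradict \eqref{ext}. So the solution
from Lemma~\ref{L4} is global.
\end{proof}

\end{document}
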